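# Provably better-than-physical logical error rates at gate error rates up to 5.5%

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped-ion experiments have used pre-selected ancillas and error-correcting teleportation to bring logical error rates below physical ones, at two-qubit gate error rates near 0.1%. We prove that these two ingredients suffice at much higher noise, for universal circuits of any depth, and without post-selection of the computation. In Knill's depolarizing model, logical error rates can be made arbitrarily small whenever the CNOT error rate is at most 5.5%. This exceeds both the 3% supported by his simulations and the 5% that he suggested might be possible. With memory errors included we obtain 1.9%, in a model where the best proven value known to us was 0.132%. The overhead is polylogarithmic in the size of the computation, with impractically large constants. The results are theoretical, and every numerical step can be checked by hand.

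---

Error correction is useful only if encoded circuits fail less often than unencoded ones. Paetznick *et al.* [1] observed this at a two-qubit error rate of 0.14%. Their logical Bell states had 4.7 to 800 times lower error than physical ones, and they beat physical baselines over three rounds of error correction with a code from Knill's $C_4/C_6$ scheme [2]. The largest gains and the repeated rounds used post-selection. Later experiments have reached more logical qubits [3], larger distances [4, 5], and an error of $4.6\times10^{-5}$ per logical qubit per round without post-selection [6].

It has remained open how much noise this approach can tolerate. Knill gave numerical evidence for scalable computation at a gate error rate of 3%, and suggested that about 5% might be possible [2]. Proofs have stayed far below those figures. Reichardt [7] and Aliferis, Gottesman and Preskill [8] made the approach rigorous, the latter with a threshold of $1.04\times10^{-3}$. For depolarizing noise, the highest proven threshold that we know is $1.32\times10^{-3}$, due to Paetznick and Reichardt [9], slightly above that of Ref. [10].

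Our aim is to prove (1) an arbitrarily large gain over physical error rates, (2) for a universal family of circuits of any depth, (3) with no run of the computation discarded, and (4) at noise levels above both the proven thresholds and Knill's estimates. We report no experiment or simulation, and we do not improve the error rates measured on present devices.

## I. Methodology

As in Ref. [1], we judge a complete circuit by its classical output and distinguish two kinds of rejection. *Pre-selection* discards an ancilla before it meets the data. It is scalable, because many attempts can run in parallel. *Post-selection* discards the computation. We use only pre-selection.

The overall plan is Knill's [2]. An encoded ancilla is prepared under the protection of a second, error-detecting code. That code is then removed, and the ancilla is consumed in a teleportation.

For error detection we use surface codes [11] with lattice surgery [12]. We shrink each surface code to one qubit and pass these qubits through a tree of three-qubit decoders. The decoder is the double-selection circuit of Fujii and Yamamoto [13].

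The analysis combines path counting [11] with the cluster enumeration of Dumer, Kovalev and Pryadko [14]. Fujii [15] earlier counted paths in post-selected surface codes and obtained 2.84% as a threshold for hardness of sampling, rather than for scalable computation. Our contribution is the combined construction and its error bounds. These hold to all orders, conditioned on acceptance, and allow for correlations between $X$ and $Z$ faults.

## II. Hardware model

### A. Noise and main result

A *location* takes one time step. It is a preparation of $|0\rangle$ or $|+\rangle$, an $X$ or $Z$ measurement, a CNOT, an $S$ or $T$ gate, or a rest. As in Ref. [2], any two qubits may interact, operations run in parallel, fresh qubits are available, and classical processing is exact and instantaneous. Pauli corrections are tracked in software.

Locations fail independently, with a distribution that depends only on their type. A *fault* is a flipped preparation, a flipped outcome, or a non-trivial Pauli operator after a gate or rest. Its *weight* is

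$$w(f)=\frac{\Pr[f]}{\Pr[\text{no fault at that location}]}.$$

Every Pauli operator has an $X$ part and a $Z$ part. We describe the noise by three numbers.

- The CNOT faults with a given $X$ part ($XI$, $IX$ or $XX$) have total weight at most $g$.
- The rest faults with non-trivial $X$ part have total weight at most $v$.
- A preparation or measurement fault has weight at most $m$.

The bounds $g$ and $v$ must also hold for $Z$ parts.

**Theorem 1.** *Let $u=1/64$. Suppose that $S$ and $T$ gates fail with probability at most $0.05$, and that*

$$g+v\le u,\qquad m\le u,\qquad 2g+m+3v\le 3u. \tag{1}$$

*(a) For every $\varepsilon>0$ there is a CSS code with gadgets for error correction, CNOT, and $X$- and $Z$-basis preparation and measurement, such that any circuit of $V$ gadgets has a logical error with probability at most $V\varepsilon$.*

*(b) Any Clifford+$T$ circuit with $V$ locations can be simulated to total variation distance $\delta$ with $O(V\,\mathrm{polylog}(V/\delta))$ noisy locations.*

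*Neither part uses post-selection.*

Table I evaluates Eq. (1) in four models. A depolarizing CNOT with error rate $p$ has $g=4p/[15(1-p)]$. A depolarizing rest with error rate $p'$ has $v=2p'/[3(1-p')]$.

| Model | CNOT | Prep., meas. | Rest | $S,T$ | Proved for $p\le$ | Bound on $(g,m,v)/u$ |
|---|---|---|---|---|---|---|
| Knill [2] | $p$ | $4p/15$ | $0$ | $4p/5$ | **5.5%** | (0.994, 0.953, 0) |
| With rests [9] | $p$ | $4p/15$ | $4p/5$ | $4p/5$ | **1.9%** | (0.331, 0.326, 0.659) |
| Uniform | $p$ | $p$ | $p$ | $p$ | **1.3%** | (0.225, 0.843, 0.562) |
| Any Pauli noise | $\le p$ | $\le p$ | $\le p$ | $\le p$ | **0.77%** | (0.497, 0.497, 0.497) |

*Table I. Failure probabilities covered by Theorem 1. Gate and rest noise is depolarizing in the first three rows.*

### B. Counting undetected faults

Our preparation circuits contain no $S$ or $T$ gates. A *detector* is a parity of outcomes that vanishes in the absence of faults. A preparation is accepted when all of its listed detectors vanish. Each fault flips a fixed set of detectors and leaves a fixed Pauli error on the output, and these effects add modulo 2.

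A set of faults is *silent* if it flips no detector. A *cluster* is a minimal non-empty silent set, so every silent set is a disjoint union of clusters. We write $w(S)=\prod_{f\in S}w(f)$. The weight of a family of sets is the sum of their weights.

**Lemma 1.** *Let $S$ be a silent set of faults within a set $R$ of locations. Conditioned on acceptance and on the faults outside $R$, the probability that all of $S$ occurs is at most $w(S)$.*

*Proof.* On fault configurations $F\supseteq S$, the map $F\mapsto F\setminus S$ is injective. It preserves acceptance and the faults outside $R$, and $\Pr[F]=w(S)\Pr[F\setminus S]$. ∎

The next lemma applies to any finite collection of weighted objects that flip detectors.

**Lemma 2.** *Suppose that the objects flipping any one detector have total weight at most $\rho\le1$. For a non-empty set $A$ and $k\ge0$, the clusters $S\supseteq A$ with $|S\setminus A|\ge k$ have total weight at most $w(A)\rho^k$.*

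*Proof.* Order the detectors and the objects. Starting from $A$, find the first flipped detector and add the first unused object of $S$ that flips it. Such an object exists because $S$ is silent. Repeat until no detector is flipped. By minimality, the set is then $S$.

Distinct clusters therefore correspond to distinct leaves of the tree of all possible additions. The branches leaving any node have total weight at most $\rho$. By induction on the height, the leaves at depth at least $k$ have total weight at most $\rho^k$. ∎

## III. Improved logical entanglement

This section shows how to prepare any CSS state with small and essentially independent errors on its qubits.

### A. Surface code

#### 1. Circuits

An $a\times b$ *patch* has sites $(x,y)$ with $1\le x\le2a-1$ and $1\le y\le2b-1$. Data qubits sit where $x+y$ is even. There are $Z$ checks at (even, odd) sites and $X$ checks at (odd, even) sites, each acting on the adjacent data qubits. The logical operator $\bar Z$ acts on column $x=1$, and $\bar X$ on row $y=1$. By the *mirror image* we mean the exchange $x\leftrightarrow y$, $X\leftrightarrow Z$, which also reverses CNOTs.

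We alternate $Z$ rounds and $X$ rounds of four steps each. In a $Z$ round, each $Z$ check has a fresh ancilla $|0\rangle$. It is the target of CNOTs from the neighbours at offsets

$$(0,-1),\quad(1,0),\quad(0,1),\quad(-1,0),$$

in that order, and is then measured in the $Z$ basis. Gates with missing neighbours are omitted. An $X$ round is the mirror image.

Qubits are prepared just before their first gate and measured just after their last, and these locations belong to that gate's round. A rest belongs to the round of the preceding gate on its qubit. Data qubits enter in $|+\rangle$ only at the start of a $Z$ round, and leave by $X$ measurement only at the end of one. The mirror rule holds for $|0\rangle$ and $Z$ measurement.

Fix $L\ge2$ and $d=4L$. A CSS state is prepared in two stages.

*Computation.* Run a circuit of CNOTs on $|0\rangle$ and $|+\rangle$ inputs that produces the state, with one $d\times d$ patch per qubit. Patches are prepared and measured transversally. A CNOT from $c$ to $t$ uses an extra patch $e$ in $|+\rangle$, and measurements of $\bar Z_c\bar Z_e$, $\bar X_e\bar X_t$ and $\bar Z_e$ [12].

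To measure $\bar Z\bar Z$, join two patches into a $2d\times d$ patch by a seam of data qubits in $|+\rangle$. Keep them joined for $d$ $Z$ rounds, then measure the seam in $X$. The result is the parity, in the first $Z$ round, of the checks between the two $\bar Z$ columns. The $\bar X\bar X$ measurement is the mirror image. The stage ends with a $Z$ round and an $X$ round on separate patches.

*Shrinking.* On each patch, do the following for $a=d,d-1,\dots,2$.

1. Run a $Z$ round at size $a\times a$, and measure the data with $x\ge2a-2$ in $X$.
2. Run an $X$ round at size $(a-1)\times a$, and measure the data with $y\ge2a-2$ in $Z$.

This carries $\bar X$ and $\bar Z$ to the single qubit $(1,1)$, with signs given by the outcomes on row 1 and column 1. We call the shrinking stage of one patch a *cone*. It includes at most one rest after the last gate on $(1,1)$.

The *patch detectors* compare consecutive outcomes of each check, together with the outcomes of any of its qubits measured in between. Preparing or measuring all the qubits of a check in its own basis counts as an outcome of that check. Clusters with respect to these detectors are *patch clusters*.

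#### 2. Results

A fault set is *harmless* if its output error stabilizes the intended state.

**Lemma 3.** *Under Eq. (1):*

*(a) The faults that flip any one patch detector have total weight at most $48u=3/4$.*

*(b) A patch cluster with fewer than $L$ faults is harmless or lies within one cone.*

*(c) Among the patch clusters within one cone, those whose output error has an $X$ part have weight at most $19.375u$. Those whose output error has a $Z$ part have weight at most $8.125u$.*

The proofs are in Appendices A and B. The bounds in (c) do not depend on $L$, but they are too large for error correction. The next code reduces them.

### B. Three-qubit code

#### 1. Circuits

An *$X$ node* decodes the code with stabilizers $ZZZ$ and $IXX$. It applies $\mathrm{CNOT}_{1\to2}$ and then $\mathrm{CNOT}_{3\to2}$, and measures qubit 2 in $Z$ and qubit 3 in $X$. The two outcomes, adjusted for the Pauli frame, are *tree detectors*. Qubit 1 is the output. A *$Z$ node* is the same with $X\leftrightarrow Z$.

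To prepare a CSS state $\psi$, encode each of its qubits in a concatenation of these codes. The result is again a CSS state, which we prepare as in Sec. III A. We then decode each qubit of $\psi$ by a ternary tree of nodes, whose leaves are cones. Successive levels start one step apart, so an output rests at most once before its next gate. That rest belongs to the node or cone that produced it.

We accept if all patch detectors and tree detectors vanish.

#### 2. Results

Consider a subtree together with its cones. Its clusters are defined by the patch detectors and its own tree detectors. We say that it *has bounds* $(\xi,\zeta)$ if its clusters with an $X$ part on the output have weight at most $\xi u$, and those with a $Z$ part have weight at most $\zeta u$. Define

$$P(t)=1+\frac{(t+1)(2t+4)}{64},\qquad Q(t)=t+1+\frac{(t+1)(t+4)}{64}.$$

**Lemma 4.** *If the inputs of a node have bounds $(\xi,\zeta)$ with $\xi,\zeta\le19.375$, then an $X$ node has bounds $(P(\xi),Q(\zeta))$, and a $Z$ node has bounds $(Q(\xi),P(\zeta))$.*

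*Proof.* By symmetry, consider an $X$ node. Take as objects the clusters of its three inputs and the single faults at the node. A cluster of the whole subtree splits into such objects, and these form a cluster with respect to the two new detectors. Propagating errors through the two gates gives the following weights, in units of $u$.

| Flips | $X$ parts, with the $Z$ outcome | $Z$ parts, with the $X$ outcome |
|---|---|---|
| Output only | first gate $XI$, rest: **1** | input 1, first gate $ZI$, rest: **$\zeta+1$** |
| Output and outcome | input 1, first gate $XX$: **$\xi+1$** | input 2, first gate $ZZ$: **$\zeta+1$** |
| Outcome only | inputs 2 and 3, first gate $IX$, second gate (two parts), measurement: **$2\xi+4$** | input 3, first gate $IZ$, second gate (two parts), measurement: **$\zeta+4$** |

The objects flipping the two detectors weigh at most $(3\xi+5)u<1$ and $(2\zeta+5)u<1$, so Lemma 2 applies. A cluster that flips the output contains an object from the first row, or one from each of the other two rows. Take this object or pair as $A$, put $k=0$, and sum over $A$. ∎

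We now choose the levels. Starting from Lemma 3(c), two levels of $X$ nodes give, after rounding up,

$$(19.375,\ 8.125)\to(15,\ 11)\to(9.5,\ 15)=(P(15),\ 15).$$

A $Z$ level followed by an $X$ level takes $(P(t),t)$ to $(P(t'),t')$, where $t'=Q(P(t))$. The polynomial $Q\circ P$ is increasing and convex for $t\ge0$. Moreover,

$$Q(P(15))=Q(9.5)<12.72,\qquad Q(P(2.8))=Q(1.57)<2.794.$$

By convexity, $t'\le t-0.006$ throughout $[2.8,15]$. Finitely many levels therefore reach the bounds $(1.57,2.8)$, and one more $Z$ level gives $(2.8,1.57)$.

Both pairs are available at every sufficiently large depth. Two more levels preserve either pair, and restarting the argument from $(15,11)$ adds an odd number of levels. We give all trees the same depth.

A random set is *dominated* by rates $(q_i)$ if it can be coupled to lie inside a set that contains each $i$ independently with probability $q_i$.

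**Proposition 1.** *Let $\psi$ be a CSS state and let $\eta>0$. Assign to each qubit $i$ either $(\xi_i,\zeta_i)=(1.57,2.8)$ or $(2.8,1.57)$. Under Eq. (1), there is a preparation circuit with positive acceptance probability and the following property. Conditioned on acceptance, there are random sets $E_X$ and $E_Z$, dominated by $(\xi_iu)$ and $(\zeta_iu)$ respectively. Except with probability $\eta$, the output is $\psi$ with $X$ errors only in $E_X$ and $Z$ errors only in $E_Z$.*

*Proof.* Fix the trees as above. The fault-free run is accepted and has positive probability. From now on, condition on acceptance.

Let $R_i$ be tree $i$ with its cones. Put $i$ in $E_X$ if the faults include a cluster of $R_i$ with an $X$ part on output $i$. This event depends only on the faults in $R_i$, and such clusters are silent in the whole circuit. By Lemma 1, its probability given any faults outside $R_i$ is at most $\xi_iu$. Revealing the events one at a time gives the coupling. The set $E_Z$ is treated in the same way.

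Call a patch cluster *long* if it has at least $L$ faults, and suppose first that none occurs. Split the surface code faults into patch clusters. By Lemma 3(b), those not contained in a cone are harmless. Removing them changes neither the output nor the tree detectors. The remaining faults are silent in each $R_i$ separately, so they split into clusters of the $R_i$. The output errors therefore lie in $E_X$ and $E_Z$.

It remains to bound the probability of a long cluster. There are $O(L^3)$ locations. By Lemmas 2 and 3(a), the long clusters have total weight $W_L=O(L^3(3/4)^L)$. They may flip tree detectors, so we must enlarge them before using Lemma 1.

Let $M$ be the number of tree detectors. Split the faults into *pieces*: a long cluster $S_0$, other patch clusters, and single faults at nodes. Their effects on the tree detectors sum to zero in $\mathbb F_2^M$. Hence at most $M$ other pieces, each flipping some tree detector, form a silent set together with $S_0$.

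A piece that flips a tree detector is a node fault, a cone cluster with non-trivial output, or a long cluster. By Lemma 3(c), all such pieces have total weight at most a constant $\Lambda$ independent of $L$. Lemma 1 now bounds the probability of a long cluster by $W_L(1+\Lambda)^M$. Since $M$ is also independent of $L$, this is below $\eta$ for large $L$. ∎

## IV. Repeated fault-tolerant error correction

### A. Code and circuits

We use the standard random CSS construction [16], in a form suited to domination. Call a set $E$ *dangerous* for a check matrix if some non-zero vector in its kernel has at least half of its support in $E$. Supersets of dangerous sets are dangerous. If $E$ is not dangerous, nearest-codeword decoding corrects every error contained in $E$.

**Lemma 5.** *For $q<0.11$ and $\eta>0$, there is a CSS code with one logical qubit for which any set dominated by rate $q$ is dangerous with probability at most $\eta$, for each of the two check matrices.*

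*Proof.* Let $n=2s+1$, and let $G$ be a uniformly random invertible binary $n\times n$ matrix. Take rows $1,\dots,s$ of $G$ as $X$ checks, and rows $s+1,\dots,2s$ of $(G^{-1})^{\mathsf T}$ as $Z$ checks. These commute. Each kernel contains a given non-zero vector with probability at most $2^{-s}$.

A vector $c$ that makes $E$ dangerous satisfies $|E+c|\le|E|$. If $|E|\le0.11n$, there are at most $2^{nh_2(0.11)}$ candidates, where the binary entropy is $h_2(0.11)<0.49992$. Such an $E$ is therefore dangerous with probability tending to zero. For independent entries of rate $q$, the probability that $|E|>0.11n$ also tends to zero. Averaging over $G$ gives a code that works for both matrices. ∎

The gadgets use error-correcting teleportation [2] in this code.

- A round of error correction consumes a logical Bell pair.
- A CNOT consumes two logical Bell pairs, with the CNOT already applied to their output blocks.
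- A preparation uses an ancilla that has only an output block.
- A measurement is transversal.

In the first two cases, each data block and the matching input block of the ancilla undergo a transversal CNOT, followed by $X$ and $Z$ measurements. Every measured string is decoded to the nearest codeword.

All the ancillas are CSS states. We prepare them by Proposition 1, with bounds $(1.57,2.8)$ on output blocks and $(2.8,1.57)$ on input blocks. We run enough attempts in parallel that one is accepted with probability at least $1-\eta$, and use the first such attempt. If none is accepted, we use any attempt, so the computation never stops.

Every data block is teleported at every time step. An ancilla whose last tree measurements occur at step $\tau$ has its last gates on the surviving qubits at step $\tau-2$. Its input blocks meet the data at step $\tau+1$, after two rests. Its output blocks are used at step $\tau+2$, after three rests. Proposition 1 already includes one rest per block, so each Bell measurement sees three more.

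### B. Results

*Proof of Theorem 1(a).* Consider one string of a Bell measurement. Except with probability $4\eta$, both ancillas involved were accepted and satisfy the conclusion of Proposition 1. A bit can then be wrong only through the error sets of these two ancillas, the transversal CNOT, the three extra rests, or the measurement. These sources are independent.

For either string, one ancilla contributes rate $1.57u$ and the other $2.8u$. A location whose relevant faults have weight $W$ avoids them with probability at least $1/(1+W)\ge e^{-W}$. The wrong bits thus lie in a set dominated by a rate $q$ with

$$1-q=(1-1.57u)(1-2.8u)\,e^{-(2g+m+3v)}\ \ge\ \frac{0.93279}{1.048}\ >\ 0.89. \tag{2}$$

Here we used Eq. (1) and $e^{3/64}<1.048$. By Lemma 5, the string is decoded correctly except with total probability $5\eta$. The measurement of a single block has fewer sources of error and obeys the same bound.

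When both strings are decoded correctly, teleportation transfers the logical state with the correct Pauli frame. The output block carries only the errors of its own preparation, so errors do not accumulate between rounds. A gadget decodes at most four strings, and $\eta=\varepsilon/20$ suffices. ∎

Theorem 1(b) follows by state injection, distillation and concatenation. The details are in Appendix C.

### C. Physical baselines

The baselines of Ref. [1] are an unencoded Bell pair, repeated CNOTs and repeated one-bit teleportations. In the depolarizing models of Table I, each fails with probability at least $4p/15$, because of the final measurement alone. An encoded version with $V$ gadgets therefore has a gain of at least $4p/(15V\varepsilon)$, which can be made as large as desired. The cost of a round depends on $\varepsilon$ but not on the number of rounds.

## V. Summary and Outlook

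We have proved that pre-selected ancillas and error-correcting teleportation give arbitrarily small logical error rates for universal computation. This holds at CNOT error rates up to 5.5% in Knill's model. In the model of Ref. [9], which includes memory errors, it holds up to 1.9%, about 14 times the value proved there.

The result has two limitations. First, it assumes independent Pauli noise. It does not cover coherent errors, leakage, or the more general faults allowed in Ref. [8]. Second, the constants are astronomically large. The trees have about twenty levels, and the acceptance probability falls exponentially with the size of a preparation. The theorem concerns how much noise can be tolerated in principle, and the circuits are not a proposal for hardware.

Our bounds take no credit for the fact that a fault with both an $X$ and a $Z$ part must escape two sets of detectors. Using this may raise the threshold further. A more practical question is how much of the threshold survives when the preparations are limited in size.

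## Appendix A: Fault tolerance of the surface code circuits

### 1. Detector weights: proof of Lemma 3(a)

By symmetry, consider a $Z$ detector. It spans two $Z$ rounds and the $X$ round between them. At most 22 gates can flip it:

- the check's own 8 gates;
- 4 gates of other $Z$ checks, one on each of its data qubits;
- 8 gates of $X$ checks on those qubits;
- 2 gates made by an $X$ ancilla between its two gates on those qubits.

For the last item, each of the four neighbouring $X$ checks shares two qubits with the $Z$ check. These occupy positions $(1,2)$, $(2,3)$, $(3,4)$ and $(1,4)$ in the respective gate orders. Only the last pair has gates in between. At each of the 22 gates, two of the three $X$ parts flip the detector.

The check's two ancillas contribute four preparations and measurements. At most 34 rests contribute: seven on each data qubit, and one on each of six ancillas. Boundaries only remove gates from the list. If $j\le4$ data qubits are prepared or measured within the span, each lacks one of the check's own gates. The total weight is thus at most

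$$(44-2j)g+34v+(4+j)m\le48u,$$

since $44-2j\ge34$ and $g+v\le u$. ∎

### 2. Short clusters: proof of Lemma 3(b)

Join two faults if they flip a common patch detector. A cluster $S$ is connected, by minimality, and different cones share no detector. So if $S$ is not within one cone, it has a fault in the computation stage.

Joined faults are at most two rounds apart. If $|S|<L$, then $S$ ends within the first $2L$ rounds of shrinking. Stop the circuit after $2L+4$ such rounds, when every side is still at least $d-L-2\ge2L$. It suffices to show that the logical state is correct at this time, because the fault-free remainder preserves $\bar X$ and $\bar Z$.

Take a $Z$-type stabilizer of the intended logical state, and imagine an ideal $Z$ measurement of all data. The extra detectors that this defines are not flipped, since the last rounds are fault-free.

Follow the stabilizer backwards through the logical circuit. At each time it is a product of $\bar Z$ over some set of patches. This set changes only at $|0\rangle$ preparations, $\bar Z$ measurements and $\bar Z\bar Z$ measurements. It contains both patches of an $\bar X\bar X$ measurement or neither. The stabilizer has the correct sign exactly when a certain parity $\Pi_1$ vanishes. This parity consists of the $Z$ outcomes on column 1 of those patches, and the $\bar Z\bar Z$ results at which the set changes.

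For $1\le k\le2L$, define $\Pi_k$ in the same way, using column $2k-1$ of each patch and the $k$th $Z$ round of each merge. All the $\Pi_k$ agree up to detectors, for two reasons.

- Moving a $\bar Z\bar Z$ result to the next round adds the detectors of the checks between its two columns.
- To move from column $2k-1$ to $2k+1$, add all detectors in column $2k$ over the history of the set. The sum telescopes. It leaves the data outcomes on the two columns, and the check outcomes by which the $\bar Z\bar Z$ results change.

Hence $S$ flips all the $\Pi_k$ or none of them.

A fault can flip $\Pi_k$ only if its location involves a qubit in column $2k-1$, or belongs to the $k$th $Z$ round of a merge. Each fault therefore flips at most two of the $2L$ parities. Since $|S|<L$, some parity is not flipped, and so none is. The mirror argument covers the $X$-type stabilizers. ∎

## Appendix B: Errors in a cone

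We prove Lemma 3(c), beginning with the $X$ parts of the faults.

### 1. The fault graph

In a $Z$ round, the three $X$ parts of a gate act as an $X$ on the data just before the gate, an $X$ on the data just after it, and a flipped outcome.

In an $X$ round, let a check visit $q_1,\dots,q_k$. The three $X$ parts of its $j$th gate give $X$ on $q_j$, on $q_j\cdots q_k$, and on $q_{j+1}\cdots q_k$. We reduce modulo the check, which flips nothing, and count the parts equivalent to an $X$ on each single qubit.

- For $k=4$ the counts are $(3,1,1,3)$. Two further parts are *hooks* on $q_3q_4$.
- For $k=3$ the counts are $(3,1,3)$.
- For $k=2$ there are four in total.

Thus a data qubit collects at most four parts in an $X$ round, or six if it lies in column 1.

Form a graph whose vertices are the $Z$ detectors, a vertex $O$ that is flipped by an $X$ error on the output, and a boundary vertex $B$. Every fault that flips a $Z$ detector or $O$ is an edge of a type in Table II. A missing endpoint is replaced by $B$.

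| Effect | Endpoints | Weight at most |
|---|---|---|
| $X$ on a data qubit between $Z$ rounds, $x>1$ | detectors of its two $Z$ checks | $6g+4v\le6u$ |
| The same, $x=1$ | detector of its $Z$ check, and $O$ | $8g+6v\le8u$ |
| $X$ on a data qubit between its two gates in a $Z$ round | one detector of each of its $Z$ checks | $2g+v\le2u$ |
| Hook of the check at $(x,y)$ | detectors at $(x-1,y-1)$ and $(x+1,y+1)$ | $2g\le2u$ |
| Flipped $Z$ check outcome | consecutive detectors of that check | $4g+2m+v\le6u$ |

*Table II. Total weight of the faults with a given effect, whatever their $Z$ parts. If the data qubit is measured in $Z$, one $g$ in the first two rows becomes $m$, and the bounds in terms of $u$ still hold.*

A detector meets, for each of its data qubits, at most one edge from the first two rows and one from the third. It also meets at most two outcome edges, one hook leading left and one hook leading right. The edges leaving a detector at $x=2j$ therefore weigh at most

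- $10u$ towards $x=2j-2$, or $8u$ towards $O$ if $j=1$;
- $28u$ within $x=2j$;
- $10u$ towards $x=2j+2$.

The paths from that detector to $O$ that avoid $B$ then have total weight at most

$$h_j=\tfrac14\,3^{1-j}.$$

This follows by induction on the maximum path length, because

$$8+28h_1+10h_2<15.84<64h_1,$$

$$10h_{j-1}+28h_j+10h_{j+1}<61.34\,h_j<64h_j\qquad(j\ge2).$$

### 2. Edges at the boundary

Consider a $Z$ round at size $a\times r$, with $a\ge2$. It follows an $X$ round at size $a\times(r+1)$, and after it the columns $x\ge2a-2$ are removed. Three classes of faults join $B$ to the detectors at $x=2a-2$.

1. *An $X$ on column $2a-1$ between the $Z$ rounds.* There are $r+1$ gate parts from the previous $Z$ round, $4r$ from the $X$ round, and $r$ from this round. There is one measurement, and there are at most $4r+2$ rests ($3r+2$ on data and $r$ on ancillas). Since $4r+2\le6r+1$, the weight is at most $(6r+2)u$.
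2. *A flipped outcome in column $2a-2$.* These checks are not measured again. There are $4r-2$ gate parts, $2r$ preparations and measurements, and one rest. The weight is at most $(6r-2)u$.
3. *An $X$ on a data qubit of column $2a-2$ between its two gates.* The weight is at most $2(r-1)u$.

The total is at most $(14r-2)u$. At the start of the cone, some of these faults are absent.

No other faults join $B$ to a detector. Later $X$ errors on the removed columns flip nothing. A qubit in column $2a-3>1$ meets its left check first, so an $X$ between its gates flips the next detector on the left and the current one on the right. Both of these exist.

Some faults join $B$ directly to $O$. They are the $X$ errors on column 1 after its gates in the last $Z$ round. There are two gate parts from that round, four from the final $1\times2$ $X$ round, one measurement, and at most six rests. Their weight is at most $7u$.

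### 3. Summing over paths

A cluster with an $X$ part on the output has even degree at every detector and odd degree at $O$. It therefore contains a simple path from $B$ to $O$. Apply Lemma 2 to the faults of the cone and to the patch detectors of both types, with this path as $A$ and $k=0$. The clusters then weigh no more than the paths. For $X$ parts we have $r=a$, so their weight is at most

$$7u+u\sum_{a\ge2}(14a-2)h_{a-1}=\Big[7+\tfrac14\big(26\cdot\tfrac32+14\cdot\tfrac34\big)\Big]u=19.375\,u.$$

For $Z$ parts the mirror argument applies with $r=a-1$. No round follows the last $X$ round, so the direct edges come only from the last gate and rest on $(1,1)$. They weigh at most $g+v\le u$. The bound is

$$u+u\sum_{a\ge2}(14a-16)h_{a-1}=\Big[1+\tfrac14\big(12\cdot\tfrac32+14\cdot\tfrac34\big)\Big]u=8.125\,u.\qquad∎$$

## Appendix C: Universal gates and scaling to larger sizes

We prove Theorem 1(b) using two published results.

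- **Distillation [18].** With ideal Clifford operations, independent copies of $T|+\rangle$ with a common error probability below $0.141$ can be distilled to arbitrarily small error by iterating the 15-qubit protocol. A random Clifford twirl first makes each copy a mixture of $T|+\rangle$ and $ZT|+\rangle$.
- **Concatenation [19].** There is an $\varepsilon_0>0$ with the following property. Suppose that any $k$ specified locations are all faulty with probability at most $\varepsilon_0^k$, with arbitrary operations at faulty locations. Then a circuit of size $V$ can be simulated to error $\delta$ with $O(V\,\mathrm{polylog}(V/\delta))$ locations.

### 1. Injection and distillation

Following Ref. [2], use Proposition 1 to prepare a Bell pair between one physical qubit and one code block. Apply $U\in\{S,T\}$ to the physical qubit at once, and measure it in $X$. The block then holds $U|+\rangle$ up to a known Pauli operator. Apart from the exceptional events already counted in Sec. IV B, it has a logical Pauli error with probability at most

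$$(1.57+2.8)u+0.05+u<0.135.$$

These errors are independent and identically distributed over the copies of each state.

Suppose for now that the gadgets of Theorem 1(a) are ideal. A copy of $S|+\rangle$ implements $S$ by a CNOT, a $Z$ measurement and a Pauli correction. A wrong copy adds a $Z$ error. Apply seven such gates to the logical $|+\rangle$ of the Steane code, accept on a trivial syndrome, and decode [17]. This gives $S|+\rangle$ up to a known Pauli operator. By the weight enumerator of the Hamming code, the error odds change as

$$\omega\mapsto\frac{7\omega^3+\omega^7}{1+7\omega^4}\le\frac{\omega}{5}\qquad(\omega\le0.157).$$

Iteration gives $S$ to any accuracy. The circuit with $X\leftrightarrow Z$ gives $HSH$ from the same state, and $H$ equals $S(HSH)S$ up to a phase. All Clifford gates are thus available to any accuracy. Since $0.135<0.141$, distillation and gate teleportation then give $T$.

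### 2. Concatenation

Fix $\varepsilon=\varepsilon_0^5$. Choose the distillation depths and the numbers of parallel attempts so that, with ideal gadgets, every Clifford+$T$ location fails with probability at most $\varepsilon/2$. Running out of accepted attempts counts as a failure. Pad all locations to the same duration, and end each with a round of error correction on each output.

Each location now uses a bounded number of gadgets, counting all of its adaptive branches. This number does not depend on the code. Choose $\eta$ in Sec. IV so that any of its ancillas or decodings fails with total probability at most $\varepsilon/2$. A simulated location is then faulty with probability at most $\varepsilon$, and otherwise acts ideally on the logical qubits. A failed ancilla differs from the intended one by a Pauli operator. Its only effect is therefore a logical Pauli error in the locations that use its blocks.

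Whether a location is faulty depends only on its own randomness and on the final ancillas of its at most two predecessors. Each location thus shares randomness with at most four others. Any $k$ locations include at least $k/5$ that share none with each other, so all $k$ are faulty with probability at most $\varepsilon^{k/5}=\varepsilon_0^k$.

The concatenation theorem now applies. Every choice above is independent of $V$ and $\delta$, so each simulated location costs a constant number of physical locations. ∎
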